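# Conformal invariance of Ising fermions on isoradial graphs by energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak and Smirnov proved that the fermionic observables of the critical Ising model have the same conformally covariant scaling limits on all isoradial graphs, and they found the limit of the FK crossing probability. Their proof rests on a large body of discrete potential theory. We give a short self-contained proof of these three theorems in the original generality. It uses no discrete Green's function, Cauchy kernel, harmonic measure or random walk. Rough boundaries are handled by Hardy's inequality.

## 1. Introduction

### 1.1. Universality and conformal invariance of the fermions

**1.1.1. Historical background.** Conformal field theory predicts that the critical planar Ising model has a conformally invariant scaling limit which does not depend on the lattice. Smirnov [Sm] confirmed conformal invariance for the FK fermion on the square lattice. Chelkak and Smirnov [CS2] then treated the FK and spin fermions on all isoradial graphs. In both papers the fermion $F$ solves a discrete Riemann boundary value problem, which is studied through the primitive $H=\operatorname{Im}\int F^2dz$.

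The analysis in [CS2] depends on the companion paper [CS1]. It needs Kenyon's asymptotics of the Green's function and the Cauchy kernel, discrete Harnack and Beurling estimates, and the convergence of discrete harmonic measure in rough domains. Later proofs for the FK fermion aim at greater generality. Chelkak's proof on s-embeddings [Ch] uses crossing estimates and the random walks of [CLR], and Park [Pa] develops the potential theory of the massive model.

**1.1.2. Our results.** We keep the fermions and the function $H$, and replace the potential theory by two estimates, each obtained by summation by parts.

1. If $H\ge0$, then $|F|^2\lesssim H/\operatorname{dist}(\cdot,\partial\Omega)$ (Theorem 3.5). This gives both compactness and the Harnack inequality.
2. A weighted Hardy inequality controls $H$ up to an arbitrary boundary (Proposition 3.7). This identifies the boundary values of the limit, and also confines the singularity of the spin fermion to one point.

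No result of [CS1] or [CS2] is assumed. Besides textbook analysis, we use four classical facts, stated in Section A.1. We do not recover the Lipschitz bound of [CS2, Theorem 3.12] or the explicit error term of [CS2, Theorem 5.4], which the convergence theorems do not need.

**1.1.3. Sources of the ideas.** The observables, the function $H$ and its subharmonicity, the boundary conductances, the comparison with a half-plane solution and the four-point observable all come from [Sm, CS2]. The triangles in Lemma 3.2 are a geometric form of the induction in [CS2, Proposition 3.6]. Quadratic barriers are used in [CS1].

Energy methods for lattice problems go back to [CFL]; see [Sk] for irregular lattices and [HS] for s-holomorphic functions on the square grid. From elliptic theory we borrow hole filling [Wi], Moser's logarithmic estimate [Mo], the choice of a worst point in regularity proofs [Sc], and weighted estimates in the manner of Agmon [Ag]. To our knowledge, their use below for the Ising fermions is new.

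### 1.2. Setup and main results

Consider a tiling of the plane by rhombi with side $\delta$ and angles in $[\eta,\pi-\eta]$. Its vertices are black ($u$) or white ($w$). The black diagonals form an isoradial graph $\Gamma$, and the white ones form its dual $\Gamma^*$. Let $\theta$ be the half-angle of a rhombus at its black vertices, and $\theta^*=\frac\pi2-\theta$. Tilings with different $\delta$ need not be related. Constants, including those in $\lesssim$ and $\asymp$, may depend on $\eta$ but never on $\delta$ or the tiling.

A *discrete domain* $\Omega$ is a simply connected domain glued from *tiles*, which are rhombi and half-rhombi. The bases of the half-rhombi form white and black boundary arcs, separated by *marked sides*. Slits are allowed. A tile is identified with the centre of its rhombus, and a vertex is *inner* if it lies in $\Omega$. We fix $z_0\in\Omega$ and the Riemann map $\psi:\Omega\to\mathbb D$ normalized at $z_0$, and put
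$$\rho=\operatorname{dist}(\cdot,\partial\Omega),\qquad t=1-|\psi|.$$
Below, the $\Omega^\delta$ are finite and converge as $\delta\to0$ in the Carathéodory sense: $(\psi^\delta)^{-1}\to\psi^{-1}$ locally uniformly, and the images of the marked points converge. Marked points are listed counterclockwise. The fermions are defined in Section 2.

**Theorem A (FK fermion).** *Let $(\Omega^\delta;a^\delta,b^\delta)\to(\Omega;a,b)$, with $(a^\delta b^\delta)$ white and $(b^\delta a^\delta)$ black. Let $\Phi^\delta$ map $\Omega^\delta$ conformally onto $\mathbb R\times(0,1)$, sending $a^\delta,b^\delta$ to $\mp\infty$. Then, for a suitable sign of the root, $F^\delta-\sqrt{(\Phi^\delta)'}\to0$ locally uniformly in $\Omega$. In particular, $\pm F^\delta\to\sqrt{\Phi'}$ if $a\ne b$.*

A *discrete half-plane* $\mathbb H^\delta$ is a discrete domain lying above a white path $\gamma$ with $|\gamma(x)-x|\le K\delta$ for all $x\in\mathbb R$, where $K$ is fixed. An example is the union of the faces of $\Gamma^*$ centred in $\{\operatorname{Im}z>0\}$.

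As in [CS2], the spin fermion is normalized on a straight part of the boundary. We assume that $\Omega^\delta$ contains a discretization $R^\delta\subset\mathbb H^\delta$ of a fixed rectangle $(-r_0,r_0)\times(0,r_0)$. Its lower side is an arc of $\partial\Omega^\delta\setminus\{a^\delta\}$, and $b^\delta$ is the tile of this side nearest to $b=0$.

**Theorem B (spin fermion).** *Let such domains, with white boundary, converge to $(\Omega;a,b)$. Let $\Psi$ map $\Omega$ conformally onto the upper half-plane with $\Psi(a)=\infty$, $\Psi(b)=0$ and $\Psi'(b)=1$. Then $F^\delta\to\sqrt{\Psi'}$ locally uniformly, where the root equals $1$ at $b$.*

**Theorem C (crossing probability).** *Let $(\Omega^\delta;a^\delta,b^\delta,c^\delta,d^\delta)\to(\Omega;a,b,c,d)$ with $a\ne c$ and $b\ne d$. Let $(a^\delta b^\delta)$ and $(c^\delta d^\delta)$ be white and the other two arcs black. Then the FK probability $\mathrm P^\delta$ that the black arcs are connected tends to*
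$$p(\lambda)=\frac{\sqrt{1-\sqrt{1-\lambda}}}{\sqrt{1-\sqrt\lambda}+\sqrt{1-\sqrt{1-\lambda}}},\qquad \lambda=\frac{(d-a)(c-b)}{(d-b)(c-a)},$$
*where the cross-ratio is computed after mapping $\Omega$ onto a half-plane.*

These statements imply the uniform versions [CS2, Theorems 4.3, 5.6, 6.1]. Indeed, marked domains lying between two fixed discs form a compact set, so a sequence violating uniformity would have a convergent subsequence.

### 1.3. Organization of the paper

Section 2 derives the boundary value problems, and Section 3 proves the two estimates. Theorems A, B and C are proved in Sections 4, 5 and 6. The Appendix contains the classical facts and two elementary lemmas.

## 2. Critical FK- and spin-Ising models. Holomorphic fermions

For a side $e=(uw)$ let $\alpha_e=[i(w-u)/\delta]^{-1/2}$. A function $F$ on tiles is *s-holomorphic* if its values on any two tiles sharing a side $e$ have the same orthogonal projection $F(e)$ onto $\alpha_e\mathbb R$.

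Let $\tau$ be the base of a half-rhombus $\zeta$, oriented counterclockwise along $\partial\Omega$. The boundary condition at $\zeta$ is
$$F(\zeta)^2\tau\ge0\ \text{ (white base)},\qquad F(\zeta)^2\tau\le0\ \text{ (black base)}.\tag{2.1}$$
These conditions are real-linear in $F$. They are preserved if we exchange the colours and replace $F$ by $iF$. We call this *duality*.

### 2.1. Critical FK-Ising model

In each rhombus, join the midpoints of the sides by two circular arcs. They are centred either at the white vertices, with weight $\sin\frac\theta2$, or at the black ones, with weight $\sin\frac{\theta^*}2$. In a half-rhombus, draw the arc centred at the apex. The probability of a configuration is proportional to the product of the weights times $\sqrt2^{\,\#\text{loops}}$.

With two marked sides there is one interface $\gamma$. Trace it from $b$ to $a$, so that white vertices stay on its left, and let $W$ be its total turn so far. Define
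$$F(e)=(2\delta)^{-1/2}\,\mathbb E\big[\mathbf 1_{e\in\gamma}\,\alpha_be^{-iW(e)/2}\big].$$

**Proposition 2.1.** *The $F(e)$ are the projections of an s-holomorphic function $F$, the FK fermion, which satisfies (2.1).*

*Proof.* Where $\gamma$ has unit direction $\nu$, its phase $\alpha_be^{-iW/2}$ is a square root of $-1/\nu$. Hence $F(e)\in\alpha_e\mathbb R$.

Opposite sides of a rhombus $z$ carry orthogonal lines $\alpha_e\mathbb R$. So it suffices to show that the sum of $F(e)$ over the two entrance sides equals the sum over the two exit sides. This common value is then $F(z)$.

Pair the configurations which differ only in $z$. In a contributing pair, $\gamma$ visits $z$ once in the configuration having an extra loop, and twice in the other. By symmetry, assume that the single visit turns left. Up to a common factor its phases are $1,e^{-i\theta^*}$. Those of the double visit are $1,e^{i\theta},-i,e^{-i\theta^*}$, because the total turn from $b$ to $a$ is deterministic. Entrances minus exits give
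$$\sqrt2\sin\tfrac\theta2\,(1-e^{-i\theta^*})+\sin\tfrac{\theta^*}2\,(1-i)(1-e^{i\theta})=0.$$

In a half-rhombus, the phases at the two ends of the arc are projections of one real multiple of the phase at its midpoint. There $\nu=-\tau/|\tau|$ for a white base and $\nu=\tau/|\tau|$ for a black one. This gives (2.1). ∎

### 2.2. Critical spin-Ising model

Let $\partial\Omega$ be white, with two marked half-rhombi $a,b$. A *picture* ending at a tile $z\ne a$ consists of the half-edge of $\Gamma$ in $a$, one half-edge in $z$, and some full edges of $\Gamma$ in the other tiles. All black vertices must have even degree. The weight of a picture is $(\cos\frac{\theta_z}2)^{-1}\prod\tan\frac\theta2$, the product being over its full edges.

Resolve a picture without crossings into loops and a curve $\gamma$ from $a$ to $z$, and let $W$ be the total turn of $\gamma$. The factor $e^{-iW/2}$ does not depend on the resolution. To see this, close $\gamma$ by a fixed generic simple arc. The arc crosses each loop an even number of times, since no loop separates $a$ from $z$. So the picture determines the parity of the number of crossings with $\gamma$, and Whitney's formula applies.

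Let $X(z)$ be the weighted sum of $e^{-iW/2}$ over all pictures. The *spin fermion* is
$$F(z)=\mathcal F(b)\,X(z)/X(b),$$
where the nonzero constant $\mathcal F(b)\in\tau(b)^{-1/2}\mathbb R$ is specified in Proposition 5.1.

**Proposition 2.2.** *The function $F$ extends to $a$ as an s-holomorphic function, and it satisfies (2.1) at all $\zeta\ne a$.*

*Proof.* Multiply all phases by a constant, so that a curve with final direction $\nu$ has phase $\pm(i\nu)^{-1/2}$. Then $X$ satisfies (2.1) off $a$, and $F$ is a real multiple of $X$.

For a side $e=(uw)$, define $X(e)\in\alpha_e\mathbb R$ in the same way, using pictures that end with a segment from $u$ towards $w$ and omitting the cosine. If $e$ is a side of $z$, these correspond bijectively to the pictures ending at $z$:

* If the last half-edge starts at $u$, rotate it onto $e$. This adds a turn $\omega=\pm\theta_z$.
* Otherwise prolong it to $u$ and then along $e$. This adds a full edge and a turn $\omega=\pm(\pi-\theta_z)$.

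The projection of the old phase onto $\alpha_e\mathbb R$ is the new phase times $\cos\frac\omega2$. The ratio $\cos\frac\omega2/\cos\frac{\theta_z}2$ equals $1$ in the first case and $\tan\frac{\theta_z}2$ in the second. So $X(z)$ projects to $X(e)$. Finally, the two sides of $a$ prescribe two projections, which define $X(a)$. ∎

## 3. S-holomorphic functions on isoradial graphs

### 3.1. Integration of $F^2$

**Lemma 3.1.** *For every s-holomorphic $F$ there is a real function $H$ on the vertices, unique up to a constant, such that*
$$H(u)-H(w)=2\delta|F(e)|^2\quad\text{for each side }e=(uw).\tag{3.1}$$
*For a diagonal $vv'$ of a tile $z$,*
$$H(v')-H(v)=\operatorname{Im}\big[F(z)^2(v'-v)\big].\tag{3.2}$$

*Proof.* We have $2\delta|F(e)|^2=\delta|F(z)|^2+\operatorname{Im}[F(z)^2(u-w)]$. So on the tile $z$ we may take $H(v)=\operatorname{Im}[F(z)^2v]+\delta|F(z)|^2\mathbf 1_{v\in\Gamma}+\text{const}$. These functions glue together because $\Omega$ is simply connected. ∎

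Duality replaces $H$ by $-H$. Under (2.1), $H$ is constant along each boundary arc, and the apex $u$ over a white base $ww'$ satisfies
$$H(u)-H(w)=\delta(1+\cos\theta)|F(\zeta)|^2.\tag{3.3}$$

Let $u$ be an inner black vertex. List the rhombi $uw_ju_jw_{j+1}$ around it counterclockwise, $j=1,\dots,n$, with half-angles $\theta_j$ and values $F_j$. Put
$$I_j=\operatorname{Im}\big[F_j^2(u_j-u)\big],\qquad A(u)=\sum_j\operatorname{Im}\big[\overline{F_{j-1}}F_j\big].$$
Thus $A(u)$ is twice the signed area of the polygon $F_1\dots F_n$.

**Lemma 3.2.** *We have*
$$\sum_j\tan\theta_j\,I_j=2\delta A(u),\qquad A(u)\gtrsim\max_{j,k}|F_j-F_k|^2,\qquad \delta\max_j|F_j|^2\lesssim\max_j|I_j|.$$
*By duality, the two inequalities also hold at inner white vertices.*

*Proof.* Geometry gives $\tan\theta_j(u_j-u)=-i(w_{j+1}-w_j)$. S-holomorphicity reads $i(w_j-u)(F_j-F_{j-1})=-\delta\,\overline{(F_j-F_{j-1})}$. Summing by parts,
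$$\sum\tan\theta_jI_j=\operatorname{Im}\sum i(w_j-u)(F_j^2-F_{j-1}^2)=-\delta\operatorname{Im}\sum\overline{(F_j-F_{j-1})}(F_j+F_{j-1})=2\delta A(u).$$

The points $F_{j-1},F_j$ lie on a line $L_j$ orthogonal to $\alpha_{(uw_j)}$. From $L_j$ to $L_{j+1}$ the direction turns clockwise by $\theta_j$, and $\sum\theta_j=\pi$. Put $P_j=L_1\cap L_j$. As an oriented chain, the polygon is the sum of the triangles $P_jF_jP_{j+1}$, $2\le j\le n-1$.

The three side directions determine such a triangle up to translation and real dilation. So it is either a point or a counterclockwise triangle with angles $\theta_1+\dots+\theta_{j-1}$, $\theta_j$ and $\theta_{j+1}+\dots+\theta_n$. Its signed area is therefore comparable to its squared diameter. Consecutive triangles touch, they contain all the $F_j$, and $n\lesssim1$. This proves the first inequality.

Let $M=\max|F_j|=|F_k|$ and $N=\max|I_j|/\delta$. We have just shown that $|F_j-F_k|\lesssim\sqrt N$. Hence $|\operatorname{Im}[F_k^2(u_j-u)]|\lesssim\delta(N+M\sqrt N)$ for all $j$. Two consecutive vectors $u_j-u$ are uniformly transversal, so $M^2\lesssim N+M\sqrt N$. Thus $M^2\lesssim N$. ∎

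The *black graph* of $\Omega$ has two kinds of edges. The black diagonal of a full tile has conductance $k=\tan\theta$. The segment from an apex to the midpoint of a white base has conductance $k=2\tan\frac\theta2$. Under (2.1), we give $H$ at that midpoint its value on the base. Write
$$\Delta G(v)=\sum_{v'\sim v}k_{vv'}(G(v')-G(v)),\qquad \mathcal E(G)=\sum_{vv'}k_{vv'}(G(v)-G(v'))^2.$$
The *white graph* is defined by duality.

**Corollary 3.3.** *At an inner vertex whose half-rhombi satisfy (2.1), $\Delta H\ge0$ if the vertex is black and $\Delta H\le0$ if it is white.*

*Proof.* For a half-rhombus with white base, $\tan\theta_j\,I_j=-2\delta\sin\theta_j|F_j|^2$. By (3.3) this equals $2\tan\frac{\theta_j}2\,(H(w_j)-H(u))$. Hence $\Delta H(u)=2\delta A(u)\ge0$. The white case is dual. ∎

On any weighted graph, summation by parts gives, for finitely supported $\varphi$,
$$\mathcal E(\varphi G)+\sum_v\varphi^2G\,\Delta G=\sum_{vv'}k_{vv'}G(v)G(v')(\varphi(v)-\varphi(v'))^2.\tag{3.4}$$

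### 3.2. Regularity of s-holomorphic functions

In integrals, $F$ is regarded as constant on each tile.

**Lemma 3.4.** *There are $\beta,C_0>0$ such that, if $B(x,R)\subset\Omega$, $R\ge C_0\delta$ and $z\neq z'$ lie in $B(x,R/2)$, then*
$$|F(z)|+\Big(\frac R{|z-z'|}\Big)^\beta|F(z)-F(z')|\lesssim R^{-1}\|F\|_{L^2(B(x,R))}.$$

*Proof.* For $e=(uw)$, let $dF(e)=F(z_e')-F(z_e)$ be the increment across $e$, counterclockwise around $u$. The side $e$ contributes $\operatorname{Im}[\overline{F(z_e)}dF(e)]$ to $A(u)$ and the opposite amount to $A(w)$. So for a cutoff $\chi$, Lemma 3.2 gives
$$\sum_e(\chi(u)^2+\chi(w)^2)|dF(e)|^2\lesssim\sum_v\chi^2A=\sum_e(\chi(u)^2-\chi(w)^2)\operatorname{Im}\big[\overline{F(z_e)}dF(e)\big].$$
By Cauchy–Schwarz, the left side is $\lesssim\sum_e(\chi(u)-\chi(w))^2|F(z_e)|^2$. The same holds for $F-\sigma$, $\sigma\in\mathbb C$, since constants are s-holomorphic.

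Give each vertex the mean of the adjacent values of $F$, and let $\widetilde F$ be the linear interpolation on quarter-rhombi. For $x'\in B(x,3R/4)$ put $D(r)=\int_{B(x',r)}|\nabla\widetilde F|^2$. For $C\delta\le r\le R/20$, take $\chi=1$ on $B(x',2r)$ and $\chi=0$ off $B(x',3r)$. We get
$$D(r)\lesssim r^{-2}\int_{B(x',4r)\setminus B(x',r)}|\widetilde F-\sigma|^2.$$
If $\sigma$ is the mean over the annulus, Poincaré's inequality yields $D(r)\lesssim D(4r)-D(r)$. That is, $D(r)\le4^{-2\beta}D(4r)$ for some $\beta\in(0,1)$. Iterate, and take $\sigma=0$ at the top scale:
$$D(r)\lesssim(r/R)^{2\beta}R^{-2}\|F\|^2_{L^2(B(x,R))}.$$
This persists for $r<C\delta$, since $\nabla\widetilde F$ is constant on each quarter-rhombus. Morrey's lemma gives the Hölder bound, and the bound on $|F|$ follows from it. ∎

### 3.3. Harnack lemma for the integral of $F^2$

**Theorem 3.5.** *If $H\ge0$ in $\Omega$, then $|F(z)|^2\lesssim H(u)/\rho(u)$ for every inner black vertex $u$ and every tile $z$ at $u$.*

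*Proof.* Adding a small constant, assume that $H>0$. Put $q(u)=\max_{z\sim u}|F(z)|^2/H(u)$. The two projections of $F(z)$ at $u$ control its size, so $q\lesssim1/\delta$ by (3.1). By (3.2), black neighbours satisfy
$$H(u')\le(1+2\delta q(u))H(u).\tag{3.5}$$

Fix a disc $B\subset\Omega$ and let $\ell=\operatorname{dist}(\cdot,\partial B)$. Choose a black vertex $u\in B$ maximizing $q\ell$. It suffices to bound this maximum, which we may assume positive. Put $r=C_1/q(u)$, with $C_1$ so large that $r\ge C_0\delta$. We must show that $\ell(u)\lesssim r$, so suppose that $\ell(u)\ge8r$.

In $B(u,\ell(u)/2)$ we have $q\le2q(u)$. Hence $H\lesssim H(u)$ in $B(u,2r)$, at black vertices by (3.5) and then at white ones by (3.1). Now use Lemma 3.4 with Cauchy–Schwarz, followed by the last inequality of Lemma 3.2 at white vertices:
$$H(u)^2\asymp r^2\max_{z\sim u}|F(z)|^4\lesssim\int_{B(u,r)}|F|^4\lesssim\sum(H(w)-H(w'))^2\lesssim H(u)^2\sum\frac{(H(w)-H(w'))^2}{H(w)H(w')}.$$
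Both sums run over the white edges in $B(u,2r)$.

Let $\chi$ equal $1$ on $B(u,2r)$, vanish off $B(u,\ell(u)/2)$, and be affine in $\log|\cdot-u|$ in between. Apply (3.4) on the white graph with $G=H$ and $\varphi=\chi/H$. Since $\Delta H\le0$, the last sum is
$$\lesssim\mathcal E(\chi)\lesssim1/\log(\ell(u)/4r).$$
Thus $\log(\ell(u)/4r)\lesssim1$. ∎

Let a curve $\gamma\subset\Omega$ join the faces of $\Gamma^*$ centred at $u$ and $u'$, and suppose that all faces it meets have inner centres. This is automatic if $\partial\Omega$ is white, or if $\rho>2\delta$ on $\gamma$. These centres form a connected set, over which $\sum\delta/\rho\lesssim1+\int_\gamma|dz|/\rho$. So for $H\ge0$, (3.2) and Theorem 3.5 give the Harnack inequality
$$H(u')\lesssim H(u)\exp\Big(C\int_\gamma\frac{|dz|}\rho\Big).\tag{3.6}$$

**Corollary 3.6.** *Let $\Omega^\delta\to\Omega$, and let $H^\delta\ge0$ be bounded at black vertices tending to $z_0$. Along a subsequence, $F^\delta\to f$ and $H^\delta\to h$ locally uniformly, where $f$ is holomorphic and $dh=\operatorname{Im}(f^2dz)$.*

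*Proof.* By (3.6), Theorem 3.5 and Lemma 3.4, the functions $H^\delta$ and $F^\delta$ are locally bounded and equicontinuous. Passing to the limit in (3.2) gives $dh=\operatorname{Im}(f^2dz)$. Applying (3.2) to $F^\delta+\sigma$ shows that $\operatorname{Im}((f+\sigma)^2dz)$ is exact for every $\sigma\in\mathbb C$. Hence $f\,dz$ is exact, and Morera's theorem applies. ∎

### 3.4. Behaviour near a rough boundary

**Proposition 3.7.** *Let $\Omega$ be finite and $m\ge0$. Let $G\ge0$ be a function on the black graph which vanishes on $\partial\Omega$ and satisfies $G\le t^{-m}$. Let $S\subset\mathbb D$ be nonempty and contain $\psi(u)$ for every inner $u$ with $\Delta G(u)<0$. Then, with $s=\operatorname{dist}(\psi,S)$,*
$$I:=\sum_{u\ \mathrm{inner}}\frac{\delta^2}{\rho^2}\,G^2s^{2m+2}\le C(m).$$

*Proof.* Take $\varphi=s^{m+1}$, so that $\varphi^2G\,\Delta G\ge0$ everywhere. By (A.2), along an edge joining two inner vertices,
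$$|\varphi(u)-\varphi(u')|\lesssim\frac{\delta t}\rho\,(s+t)^m,$$
where the right side may be evaluated at either end. Use Hardy's inequality (Lemma A.1), then (3.4), then $2G(u)G(u')\le G(u)^2+G(u')^2$:
$$I\lesssim\mathcal E(\varphi G)\lesssim\sum_u\frac{\delta^2}{\rho^2}\,G^2\,t^2(s+t)^{2m}.$$
Now $t^2(s+t)^{2m}\le\varepsilon s^{2m+2}+C_\varepsilon t^{2m+2}$. For small $\varepsilon$ the first term is absorbed into $I$. Since $Gt^m\le1$, what remains is $\lesssim\sum(\delta t/\rho)^2$. This is bounded by (A.3). ∎

**Corollary 3.8.** *In Corollary 3.6, let the domains be finite. Let $J^\delta$ be arcs of one colour on which (2.1) holds and $H^\delta=\kappa^\delta\to\kappa$. Let $\xi_0$ be interior to the arc $\lim\psi^\delta(J^\delta)$. As $\psi(z)\to\xi_0$:*

1. *if $H^\delta\lesssim t^{-m}$ at inner black vertices, then $\limsup h(z)\le\kappa$;*
2. *if the $H^\delta$ are uniformly bounded, then $h(z)\to\kappa$.*

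*Proof.* Let $G=(H^\delta-\kappa^\delta)_+$ at inner black vertices and $G=0$ on the boundary. It is subharmonic except at the vertices joined by an edge to $\partial\Omega^\delta\setminus J^\delta$. By (A.4), the images of these vertices stay away from $\xi_0$. Let $S$ consist of these images and $0$.

Proposition 3.7, Fatou's lemma and (A.1) show that $g=(h-\kappa)_+\circ\psi^{-1}$ satisfies
$$\int_{U\cap\mathbb D}\frac{g(\xi)^2}{(1-|\xi|)^2}\,dA(\xi)<\infty$$
for a neighbourhood $U$ of $\xi_0$. As $g$ is subharmonic, $g(\xi)^2$ is at most a constant times the same integral over $B(\xi,\frac12(1-|\xi|))$. This tends to $0$ as $\xi\to\xi_0$, which proves (1). For (2), apply the same argument to $(\kappa^\delta-H^\delta)_+$ on the white graph. ∎

## 4. Convergence of the FK-Ising fermion

*Proof of Theorem A.* Since $2\delta|F^\delta(b^\delta)|^2=1$, we can take $H^\delta=0$ on the white arc and $H^\delta=1$ on the black arc. By Corollary 3.3 and the maximum principle, $H^\delta\le1$ at black vertices and $H^\delta\ge0$ at white ones. So $0\le H^\delta\le1$ everywhere, by (3.1).

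Every subsequence has a further one along which the images of both arcs converge and Corollary 3.6 applies. By Corollary 3.8, the bounded harmonic function $h$ has boundary values $0$ and $1$ inside the two limiting arcs. It is therefore the harmonic measure of the black one, that is, $h=\lim\operatorname{Im}\Phi^\delta$. Differentiating gives $(\Phi^\delta)'\to f^2$. Hence $\sqrt{(\Phi^\delta)'}\to f=\lim F^\delta$ for suitable signs. ∎

## 5. Convergence of the spin-Ising fermion

### 5.1. The solution in the discrete half-plane

Write $z=x+iy$. Black vertices of $\mathbb H^\delta$ satisfy $\rho\asymp|y|+\delta$. Vertical segments dropped to the boundary cut $\mathbb H^\delta\cap\{y<2K\delta\}$ into pieces of diameter $O(\delta)$. So from any black vertex there are black paths, leading upwards or to the boundary, which stay within $O(\delta)$ of a vertical line and use $O(1)$ edges per height $\delta$. We call them *vertical paths*.

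**Proposition 5.1.** *There is a bounded s-holomorphic function $\mathcal F$ on $\mathbb H^\delta$ which satisfies (2.1) and tends to $1$ as $y/\delta\to\infty$. These properties determine its boundary values, and $|\mathcal F|\asymp1$ on the boundary. The bounds and the convergence are uniform in $\delta$ and the tiling.*

In particular, $\mathcal F(b)$ is the normalizing constant used in [CS2].

*Proof.* Scale to $\delta=1$. Take a simple black path following the left, upper and right sides of $[-n^2,n^2]\times[0,n]$ within distance $O(1)$, and join its ends to $\partial\mathbb H^\delta$ by two marked sides. In the domain cut off, let $F_n$ be $\sqrt n$ times the FK fermion. Then $H_n\ge0$, with $H_n=0$ on the white arc and $H_n=n$ on the black one.

The harmonic polynomial $V_n=2(x^2-y^2+4n^2)/n^3$ is nonnegative in this domain. It is at least $n$ on the lateral sides and has gradient $O(1/n)$. By Lemma A.2(1), for large $C$ we can compare $H_n$ with $y+C+V_n$ on the black graph, and $n-H_n$ with $n-y+C$ on the white graph. Together with (3.1), this gives
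$$y-C'\le H_n\le y+C'+V_n.$$
As $V_n\to0$ pointwise, (3.1) shows that $\limsup_n|F_n(z)|\lesssim1$ for every $z$. A diagonal limit $\mathcal F$ is thus bounded and s-holomorphic, and satisfies (2.1). Its primitive is $\mathcal H=y+O(\delta)\ge0$, and it vanishes on the boundary.

If $y/\delta\to\infty$ along a sequence of points and tilings, rescale the points to $i$. By Corollary 3.6, every subsequential limit of $\mathcal F$ is the constant $1$ or $-1$. So for large $y/\delta$, $\mathcal F$ is close to $\pm1$, with the same sign on adjacent tiles. We choose this sign to be $+$.

Next, $\mathcal H\ge\delta$ above height $C\delta$. By (3.6) along a vertical path, $\mathcal H\gtrsim\delta$ at every apex. So $|\mathcal F|\gtrsim1$ on the boundary, by (3.3).

Finally, the difference of two such functions is bounded and tends to $0$ as $y\to\infty$. Summing (3.2) along vertical paths, we see that its primitive is $o(r)$ in $B(0,3r)$ as $r\to\infty$. By Lemma A.2(2) and (3.3), the difference vanishes on the boundary. ∎

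### 5.2. Main convergence theorem

*Proof of Theorem B.* Take $H^\delta=0$ on $\partial\Omega^\delta$. Then $H^\delta\ge0$, by superharmonicity on the white graph and (3.1). On the black graph $H^\delta$ is subharmonic except at the apex $u_a$ of $a^\delta$.

Let $z_0=ir_0/2$, and let $u_0$ be the centre of the face containing $z_0$. By (3.6), $H^\delta(u_0)>0$. Put $\widehat F^\delta=F^\delta/\sqrt{H^\delta(u_0)}$, with primitive $\widehat H^\delta$. Let $f,h$ be subsequential limits of these two functions, given by Corollary 3.6. Constants may now depend on $r_0$.

*Step 1: $f=\mu\sqrt{\Psi'}$ for a real $\mu\ne0$.* Apply (3.6) along hyperbolic geodesics from $z_0$. By (A.1) it gives $\widehat H^\delta\lesssim t^{-m}$ for a fixed $m$. By Corollary 3.8(1), the nonnegative harmonic function $h$ vanishes on the boundary except at $a$. Since $h(z_0)=1$, it is a positive multiple of the Poisson kernel at $a$.

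Both halves of the lower side of $R^\delta$ have continuous harmonic measure $\gtrsim1$ from $z_0$, so $a\ne b$. Thus $\Psi$ is well defined and $h=\mu^2\operatorname{Im}\Psi$.

*Step 2: $\widehat F^\delta$ is bounded near $b$.* Integrate $|(\psi^\delta)'|\lesssim\rho^{-1/2}$, from (A.1), along vertical paths and at height $\varepsilon$. This shows that the black vertices of $R^\delta\cap B(0,\varepsilon)$ are mapped within $O(\sqrt\varepsilon)$ of $\psi^\delta(b^\delta)$. For a small fixed $\varepsilon$, their images therefore stay away from $S=\{\psi^\delta(u_a)\}$.

By Proposition 3.7, the sum of $(\delta\widehat H^\delta/\rho)^2$ over these vertices is bounded. By (3.6), its part over $B(u,\rho(u)/2)$ is comparable to $\widehat H^\delta(u)^2$. So $\widehat H^\delta$ is bounded near $b$. Lemma A.2(2) improves this to $\widehat H^\delta\lesssim|y|+\delta\asymp\rho$ in a smaller neighbourhood, and Theorem 3.5 then bounds $\widehat F^\delta$ there.

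*Step 3: $\widehat F^\delta(b^\delta)/\mathcal F(b^\delta)\to\mu$.* The function $\widehat F^\delta-\mu\mathcal F$ is s-holomorphic in $R^\delta$ and satisfies (2.1) on the lower side. It is bounded near $0$, and inside the rectangle it converges to $f-\mu=O(|z|)$.

Let its primitive vanish on the lower side. Summing (3.2) along vertical paths bounds the primitive by $O(r^3)+o(1)$ in $B(0,3r)$, as $\delta\to0$ with a small $r$ fixed. Now (3.3) and Lemma A.2(2) give
$$\limsup_{\delta\to0}|\widehat F^\delta(b^\delta)-\mu\mathcal F(b^\delta)|^2=O(r^2).$$
Let $r\to0$ and recall that $|\mathcal F(b^\delta)|\asymp1$.

Consequently $F^\delta=\widehat F^\delta\cdot\mathcal F(b^\delta)/\widehat F^\delta(b^\delta)\to f/\mu=\sqrt{\Psi'}$. This limit does not depend on the subsequence. ∎

## 6. Four-point crossing probability

We first show that the sign in (3.3) survives in the limit.

**Lemma 6.1.** *In Corollary 3.8(2), if the arcs are white, then $h<\kappa$ cannot hold throughout a neighbourhood of $\xi_0$. If they are black, the same is true of $h>\kappa$.*

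*Proof.* By duality it suffices to treat white arcs. Subtract constants so that $\kappa^\delta=0$, and suppose that $h<0$ near $\xi_0$. Let $\chi\ge0$ be Lipschitz on $\overline{\mathbb D}$, equal to $1$ near $\xi_0$, and supported in a small neighbourhood where $h<0$. Put $\varphi=\chi\circ\psi^\delta$ and $G=(H^\delta+\varepsilon)_+$.

Delete the boundary vertices from the black graph, and denote the resulting energy by $\mathcal E'$. By (3.3), $H^\delta$ and $G$ remain subharmonic on the support of $\varphi$. Also by (3.3), the function
$$g=(\varepsilon\varphi-\varphi G)_+=\varphi\min\big((-H^\delta)_+,\varepsilon\big)$$
vanishes at all vertices adjacent to the boundary. Hence (3.4) gives
$$\mathcal E(g)\le2\varepsilon^2\mathcal E'(\varphi)+2\mathcal E'(\varphi G)\lesssim\sum_{uu'\ \mathrm{inner}}\big(\varepsilon^2+G(u)G(u')\big)(\varphi(u)-\varphi(u'))^2.$$
The function $G$ is bounded, and eventually $G\le\varepsilon$ on compact parts of the support. So (A.2) and (A.3) yield $\limsup_{\delta\to0}\mathcal E(g)\le C\varepsilon^2$, with $C$ independent of $\varepsilon$. By Lemma A.1 and Fatou's lemma,
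$$\int_{\mathbb D}\frac{\chi^2\min(|h\circ\psi^{-1}|/\varepsilon,\,1)^2}{(1-|\xi|)^2}\,dA\le C'.$$
As $\varepsilon\to0$, the left side increases to $\int\chi^2(1-|\xi|)^{-2}dA=\infty$. This is a contradiction. ∎

*Proof of Theorem C.* We omit $\delta$ at first and put $\mathrm Q=1-\mathrm P$. Join $c$ to $d$ by an exterior arc along $(cd)$, and count the loop that it may create. The proof of Proposition 2.1 gives an s-holomorphic function $X$ satisfying (2.1). Joining $d$ to $a$ instead gives a function $Y$. At the sides $a,b,c,d$, the moduli of $\sqrt{2\delta}\,X$ and $\sqrt{2\delta}\,Y$ are
$$(1,1,x,x)\quad\text{and}\quad(y,1,1,y),\qquad\text{where}\quad x=\frac{\mathrm Q}{\sqrt2\,\mathrm P+\mathrm Q},\quad y=\frac{\mathrm P}{\mathrm P+\sqrt2\,\mathrm Q}.$$

For any real combination $F$ of $X$ and $Y$, following $H$ around the boundary gives $|F(a)|^2+|F(c)|^2=|F(b)|^2+|F(d)|^2$. Since $X(b)=Y(b)$, polarization yields $\pm y\pm x=1\pm xy$. For $0<x,y<1$ the only possibility is $y+x=1-xy$. So $X$ and $Y$ have equal signs at $a,c$ and opposite signs at $d$. Consequently $F=(yX+xY)/(x+y)$ satisfies
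$$F(d)=0,\qquad2\delta|F(b)|^2=1,\qquad \kappa:=2\delta|F(a)|^2=\Big(\frac{2y}{1+y^2}\Big)^2.$$
This also holds, trivially, if $\mathrm P\in\{0,1\}$. Writing $y=\tan\frac\phi2$, we get $\kappa=\sin^2\phi$ and $\mathrm P^2:\mathrm Q^2=(1-\cos\phi):(1-\sin\phi)$. Thus $\mathrm P^\delta=p(\kappa^\delta)$, and it remains to show that every subsequential limit $\kappa$ of $\kappa^\delta$ equals $\lambda$.

The primitive $H^\delta$ equals $0$ on $(ab)$, $1$ on $(bc)$, and $\kappa^\delta$ on $(cd)$ and $(da)$. As in Section 4, $0\le H^\delta\le1$, and a subsequential limit $h$ has the corresponding boundary values. Map $\Omega$ onto the upper half-plane so that $a\le b\le c$ are finite. Then
$$h=\kappa+\tfrac1\pi\big[\kappa\arg(z-a)-\arg(z-b)+(1-\kappa)\arg(z-c)\big].$$
At a real point $z\notin[a,c]$, its inward normal derivative is
$$\frac{(c-a)(\lambda(z)-\kappa)}{\pi(z-a)(z-c)},\qquad\text{where}\quad\lambda(z)=\frac{(z-a)(c-b)}{(z-b)(c-a)}.$$
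By Lemma 6.1, $\kappa\le\lambda(z)$ inside $(cd)$ and $\kappa\ge\lambda(z)$ inside $(da)$. Let $z\to d$ from both sides to obtain $\kappa=\lambda$. If $c=d$ or $d=a$, then $\lambda=1$ or $\lambda=0$ respectively, and the missing inequality is trivial. ∎

## A. Appendix

### A.1. Classical facts

*Whitney's formula* [Wh]. A closed regular plane curve with $k$ transversal double points has total turn $2\pi(k+1)$ modulo $4\pi$.

*Morrey's lemma* [GT, Theorem 7.19]. If $\int_B|\nabla g|^2\le M^2r^{2\beta}$ for all discs $B$ in a planar domain, where $r$ is the radius of $B$, then locally $|g(z)-g(z')|\le C(\beta)M|z-z'|^\beta$.

*Hardy's inequality* [An]. If $\Omega\subsetneq\mathbb C$ is simply connected and $g\in H^1_0(\Omega)$, then $\int g^2/\rho^2\le16\int|\nabla g|^2$. This is the one-dimensional Hardy inequality, carried over from the half-plane by Koebe's theorem.

*Koebe's estimates* [Po, §1.3]. We have $|\psi'|\asymp t/\rho$ and $|\psi'|\lesssim1/(\rho(z_0)t)$. We use them in the form
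$$|\psi'|\asymp t/\rho,\qquad|\psi'|\lesssim(\rho(z_0)\rho)^{-1/2}.\tag{A.1}$$

Three consequences are needed in discrete domains. On an edge joining inner black vertices we have $\rho\gtrsim\delta$. So $\rho$ and $t$ vary along it by bounded factors, and
$$|\psi(u)-\psi(u')|\lesssim\delta t/\rho\lesssim t.\tag{A.2}$$
Integrating $|\psi'|^2$ over disjoint discs of radius $\asymp\delta$ around inner vertices gives
$$\sum_{u:\ t(u)\le\varepsilon}(\delta t/\rho)^2\lesssim\varepsilon\qquad(0<\varepsilon\le1).\tag{A.3}$$
On an edge from an inner vertex $u$ to a boundary vertex $v$ we have $\rho\gtrsim|\cdot-v|$, so
$$|\psi(u)-\psi(v)|\lesssim(\delta/\rho(z_0))^{1/2}.\tag{A.4}$$

### A.2. Discrete Hardy inequality and barriers

**Lemma A.1.** *If a function $g$ on the black graph of a finite domain vanishes on the boundary, then $\sum_{u\ \mathrm{inner}}\delta^2g^2/\rho^2\lesssim\mathcal E(g)$.*

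*Proof.* Set $g=0$ at boundary white vertices, and give each inner white vertex the value at one of its black neighbours. Cut the full tiles along their black diagonals and interpolate linearly. The result vanishes on $\partial\Omega$.

For a side $(uw)$, walk around $w$ from $u$ until reaching the chosen neighbour or the boundary. This bounds $|g(u)-g(w)|$ by $O(1)$ nearby increments on the black graph. Hence $\int|\nabla g|^2\lesssim\mathcal E(g)$. Also, $\delta^2g(u)^2/\rho(u)^2$ is at most a constant times the integral of $g^2/\rho^2$ over a triangle at $u$. Now apply Hardy's inequality. ∎

**Lemma A.2.** *(1) Let $V$ be a harmonic polynomial of degree at most $2$, redefined as $0$ at the midpoints of white bases. Then $\Delta V(u)\le0$ at an inner black vertex $u$, provided that $u$ is not an apex or that $V(u)\ge C\delta\max_{B(u,2\delta)}|\nabla V|$.*

*(2) Let $u$ be a black vertex of $\mathbb H^\delta$ and $r>\max(C\delta,|\operatorname{Im}u|)$. In $B(\operatorname{Re}u,2r)$, let $G$ be subharmonic on the black graph, zero on $\partial\mathbb H^\delta$, and at most $M$. Then $G(u)\lesssim M(|\operatorname{Im}u|+\delta)/r$.*

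*Proof.* (1) Place $u$ at $0$, so that $u_j=w_j+w_{j+1}$. For $l=1,2$,
$$\sum_j\tan\theta_j\,u_j^l=-i\sum_j(w_{j+1}^l-w_j^l)=0.$$
So the polynomial is harmonic on the whole of $\Gamma$. A half-rhombus replaces the term $\tan\theta_j(V(u_j)-V(u))$ by $-2\tan\frac{\theta_j}2\,V(u)$. Under the stated condition this does not increase the sum.

(2) Let $\operatorname{Re}u=0$ and $V=x^2-y^2+4r(y+C'\delta)$, with $C'$ large. This polynomial satisfies the condition of (1) in $B(0,r)$. It is at least $r^2$ at the black vertices with $r\le|z|\le2r$. The maximum principle gives $G(u)\le MV(u)/r^2$. ∎
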